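# Dead ends of set theory with standard integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *dead end* is a model of ZF with no proper end extension to a model of ZF. Enayat constructed dead ends with nonstandard integers and asked whether there is an ω-standard one. We give two positive answers. Under CH, every countable ω-model of ZFC has an elementary extension that is an ω-standard dead end. From large cardinals alone, there are dead ends that agree with the true universe up to any prescribed rank. In the other direction, under PFA every ω-standard dead end satisfying ZFC has an inner model with a measurable cardinal.

## 1. Introduction

We work in ZFC, and all models are sets. An extension $N\supseteq M$ is an *end extension* if no element of $M$ acquires new members. It is a *rank extension* if, in addition, every new element has rank above all ordinals of $M$.

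### Previous results

Keisler and Morley [KM] showed that every model of ZFC whose ordinals have countable cofinality has a proper elementary end extension. Kaufmann [Kau] and Enayat [E1] found models, including ω-models, with no proper rank extension. Excluding all end extensions is harder, since forcing extensions are end extensions.

Answering a question from his 1984 thesis, Enayat proved that every countable model of ZF has an elementary extension of size $\aleph_1$ that is a dead end [E2, Theorem 5.18]. The recent survey [E3] lists this as the strongest result in this direction. Its proof approximates arbitrary sets by nonstandard finite sets, so the resulting models are never ω-standard. Enayat asked:

> Is there an ω-standard model of ZF(C) that has no proper end extension to a model of ZF(C)? [E2, Question 5.21]

### New results

**Theorem A.** *Assume CH. Every countable ω-model of ZFC has an elementary extension of cardinality $\aleph_1$ that is an ω-standard dead end.*

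Thus under CH the answer is positive as soon as ZF has an ω-model. The next theorem needs no assumption on the continuum and gives much more than standard integers.

**Theorem B.** *Suppose $\operatorname{cf}\delta=\omega$ and $V_\delta$ satisfies ZFC + "there is a proper class of strongly compact cardinals". Then $V_\delta$ has an elementary end extension of cardinality $\delta$ that is a dead end.*

If $\kappa$ is an inaccessible limit of strongly compact cardinals, Theorem B applies to the unboundedly many $\delta<\kappa$ of cofinality ω with $V_\delta\prec V_\kappa$. If there is an extendible cardinal, there are arbitrarily large inaccessible $\kappa$ such that $V_\kappa$ has a proper class of strongly compact cardinals [Kan, §23]. This gives:

**Corollary.** *If there is an extendible cardinal, then every $V_\alpha$ is a rank-initial segment of a dead end satisfying ZFC. In particular, every well-founded model of ZF has an end extension that is a dead end.*

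This degree of well-foundedness is best possible. Under the same hypothesis there is a proper class of inaccessibles, so no well-founded model is a dead end.

The third theorem explains why large cardinals appear. Call a cardinal $\mu$ *tame* if it is singular, $\square_\mu$ holds, and $2^\mu=\mu^+$.

**Theorem C.**

1. *Assume PFA. Every ω-model of ZFC + "there is a tame cardinal above $2^{\aleph_0}$" has a proper generic extension. This applies to every ω-model of ZFC + "there is no inner model with a measurable cardinal".*
2. *Suppose $\operatorname{cf}\delta=\omega$, $V_\delta\models\mathrm{ZFC}$, and the tame cardinals are unbounded in $\delta$. Then no elementary end extension of $V_\delta$ of cardinality $\delta$ is a dead end.*

The conclusion of Theorem A already fails under $\mathrm{MA}_{\aleph_1}$, provided ZF has an ω-model. Indeed, an ω-model of ZFC + CH has at most $\aleph_1$ reals, so it then has a Cohen extension. Consequently the statement

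> every extension of ZFC that has an ω-model has an ω-standard dead end

is independent of ZFC + "ZF has an ω-model", if that theory is consistent.

The main new tool for Theorem A is a Posner–Robinson theorem for elementary extensions (Lemma 3.3). It makes every missing real incompatible with the model. For Theorem B, we arrange that any end extension adding a subset to a nonstandard cardinal also adds a subset to a smaller one.

## 2. Conventions

For $a\in M$, put $\operatorname{ext}_M(a)=\{x\in M:M\models x\in a\}$. A set $Y\subseteq M$ is *coded* if it has this form, and *bounded* if it is contained in a coded set. "Definable" allows parameters unless they are specified. We identify the well-founded part of a model with its transitive collapse.

Let $N\models\mathrm{ZF}$ end extend $M\models\mathrm{ZFC}$. Then $\Delta_0$ formulas are absolute, $\omega^N=\omega^M$, and $\mathrm{Ord}^M$ is an initial segment of $\mathrm{Ord}^N$. We say that $N$ *adds a subset* to $a\in M$ if $N\models b\subseteq a$ for some $b\in N\setminus M$.

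Suppose $N$ adds no subset to any ordinal of $M$. By choice in $M$, it adds no subset to any set of $M$. Each sequence $\langle V_\beta^M:\beta\le\alpha\rangle$ then satisfies the recursion for the cumulative hierarchy in $N$. Hence $V_\alpha^N=V_\alpha^M$ for all $\alpha\in\mathrm{Ord}^M$, and $N$ is a rank extension. This applies in particular to elementary end extensions.

We use one theorem of Enayat.

**Fact 2.1** [E2, Theorem 5.1]. *Let $N$ be an end extension of $M$, both models of ZF. If $D\cap M$ is definable in $M$ for every class $D$ definable in $N$, then $N=M$.*

## 3. Proof of Theorem A

A pair $(A,B)$ of disjoint subsets of $M$ is *inseparable* in $M$ if no definable class of $M$ contains $A$ and is disjoint from $B$. Preserving inseparability by omitting types is a classical method of Keisler, Kunen and Rubin; see [E2, Appendix].

### Two preliminary lemmas

**Lemma 3.1.** *Let $M$ be a countable ω-model of ZFC, and let $\mathcal P$ be a countable family of pairs inseparable in $M$. There is a countable ω-model $M'\succ M$ in which these pairs remain inseparable, and which has an element $X$, countable in $M'$, with $M\subseteq\operatorname{ext}_{M'}(X)$.*

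*Proof.* Let $T$ consist of the elementary diagram of $M$, the sentence "$c$ is countable", and the sentences $a\subseteq c$ for all $a$ countable in $M$. By compactness, a formula $\theta(c,\bar y)$ is consistent with $T$ exactly when $M$ satisfies:

> every countable set is contained in a countable $x$ such that $\exists\bar y\,\theta(x,\bar y)$.

In particular, consistency is definable in $M$, uniformly in the parameters of $\theta$.

Suppose $\theta(c,n)$ is inconsistent with $T$ for every $n<\omega$. In $M$, choose countable sets $a_n$ witnessing this. Their union witnesses that $\theta(c,y)\wedge y\in\omega$ is inconsistent. So the type of a nonstandard integer is not isolated.

For $(A,B)\in\mathcal P$ and a formula $\psi$, consider the type
$$\{\psi(a,\bar y):a\in A\}\cup\{\neg\psi(b,\bar y):b\in B\}.$$
If $\theta$ isolated it, the definable class
$$\{a:\theta\wedge\neg\psi(a,\bar y)\text{ is inconsistent with }T\}$$
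would contain $A$ and be disjoint from $B$. So these types are not isolated either. Apply the omitting types theorem. ∎

**Lemma 3.2.** *For every countable ω-model $M$ of ZFC there are a countable ω-model $M_*\succ M$ and $z\in2^\omega$ with the following property. If $N\models\mathrm{ZF}$ end extends an ω-standard elementary extension of $M_*$, then $z\notin N$.*

*Proof.* Consider the linear orders on ω isomorphic to $\omega_1^{M'}$ for some countable ω-model $M'\succ M$. They form an analytic set. Lemma 3.1 adds a countable ordinal above all the old countable ordinals. Iterating it shows that these orders have well-ordered subsets of every countable type. By the boundedness theorem, one of the orders is ill-founded.

Let $M_*$ be a corresponding model. It contains an ill-founded relation $w$ on ω, together with an isomorphism between $w$ and one of its ordinals. Let $z$ code a descending sequence in $w$. Any $N$ as in the statement contains the isomorphism, so it regards $w$ as a well-order. Therefore $z\notin N$. ∎

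### A Posner–Robinson theorem for elementary extensions

The coding below is inspired by Kumabe–Slaman forcing [SS]. Here the extension must be elementary and must also preserve inseparability.

**Lemma 3.3.** *Let $M$ and $\mathcal P$ be as in Lemma 3.1. Let $r\in2^\omega\setminus M$ and $z\in2^\omega$. There is a countable ω-model $M'\succ M$ in which the pairs in $\mathcal P$ remain inseparable, and which contains a real $s$ with $z\le_T r\oplus s$.*

*Proof.* Put $\Lambda=2^\omega\times\{0,1,*\}$. Consider a finite or infinite sequence $\langle(y_n,i_n)\rangle$ from $\Lambda$, and call $i_n$ the *label* of position $n$. Let $t_n$ be the shortest initial segment of $y_n$ that is not an initial segment of any $y_m$ with $m<n$. If $y_n$ repeats an earlier entry, $t_n$ is undefined.

A real $u$ *reads* position $n$ if $t_n$ is defined and $t_n\subset u$. Notice that $y_m$ reads no position after $m$. We will add an infinite sequence in which the labels other than $*$ read by $r$ spell out $z$.

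For finite sequences $p\subseteq q$, let $U(p,q)$ be the set of reals $u$ such that every position in $\operatorname{dom}q\setminus\operatorname{dom}p$ read by $u$ has label $*$. This set is clopen. Working in $M$, call a set $D$ of finite extensions of $p$ *ample* if
$$\bigcup_{q\in D}U(p,q)=2^\omega.$$

**Claim (in $M$).** *If $D_0\cup D_1$ is dense among the finite extensions of $p$, then $D_0$ or $D_1$ is ample. In particular, every dense set is ample.*

Otherwise, choose $u_j\notin\bigcup_{q\in D_j}U(p,q)$ for $j=0,1$. Some $q\in D_0\cup D_1$ extends
$$p^\frown(u_0,*)^\frown(u_1,*).$$
Neither $u_0$ nor $u_1$ reads a position after these two entries, so both lie in $U(p,q)$. This contradiction proves the claim.

If $D$ is ample, compactness in $M$ gives finitely many $q\in D$ whose sets $U(p,q)$ cover $2^\omega$. That they cover is a statement about finitely many finite strings, so it also holds in $V$. Hence:

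$$\text{every ample }D\in M\text{ contains some }q\text{ with }r\in U(p,q).\tag{1}$$

In $M$, give $\Lambda$ the discrete topology and $\Lambda^\omega$ the product topology, with basic open sets $[p]$. Call $S\subseteq\Lambda^\omega$ *thick at $p$* if $S\cap[q]$ is nonmeager for every finite $q\supseteq p$. The whole space is thick at the empty sequence, by the Baire category theorem. By the Banach category theorem, a nonmeager subset of $[p']$ is thick at some extension of $p'$. Thus, in $M$:

$$\begin{gathered}\text{if }\textstyle\bigcup_n S_n\text{ is thick at }p,\text{ then}\\ \{q\supseteq p:\text{some }S_n\text{ is thick at }q\}\text{ is dense above }p.\end{gathered}\tag{2}$$

We now carry out a Henkin construction with constants for the elements of $M$ and new constants $c,d_0,d_1,\ldots$. A *condition* is a pair $(\theta(c,\bar d),p)$ such that, in $M$, the set
$$S_\theta=\{e\in\Lambda^\omega:\exists\bar y\,\theta(e,\bar y)\}$$
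is thick at $p$. Start with $(c\in\Lambda^\omega,\varnothing)$. A step adds conjuncts to $\theta$ and extends $p$ to some $q$. It is *silent* if $r\in U(p,q)$.

Each of the following tasks can be performed by a silent step.

* **Add a Henkin axiom.** Use a fresh constant. Neither $S_\theta$ nor $p$ changes.
* **Decide a sentence.** Apply (2), the claim and (1).
* **For a constant $d$, add either $d\notin\omega$ or some equation $d=n$.** The same argument applies, since $M$ is an ω-model.
* **Prevent a formula $\psi(x)$ of the expanded language from separating $(A,B)\in\mathcal P$.** For $a\in M$, let $D_a^+$ consist of the $q\supseteq p$ at which $S_{\theta\wedge\psi(a)}$ is thick. Define $D_a^-$ similarly using $\neg\psi(a)$. By (2) and the claim, one of these two sets is ample. The class
$$E=\{a:D_a^-\text{ is not ample}\}$$
is definable in $M$, so there is $a\in A\setminus E$ or $b\in B\cap E$. In the first case, (1) lets us add $\neg\psi(a)$ silently. In the second, $D_b^+$ is ample and we add $\psi(b)$ silently.

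Interleave these countably many tasks with *coding steps*. At the $k$th coding step, choose $\ell$ so that $r{\restriction}\ell$ is not an initial segment of any real occurring in $p$. This is possible because $r\notin M$. Let $y$ be $r{\restriction}\ell$ followed by zeros, and append $(y,z(k))$ to $p$. The result is a condition, and $r$ reads the new position.

Let $(\theta_k,p_k)$ be the resulting conditions. The elementary diagram of $M$, together with all $\theta_k$ and all sentences $p_k\subset c$, is finitely satisfiable in $M$. It is a complete Henkin theory. Its canonical model $M'$ is an ω-standard elementary extension of $M$ in which the pairs in $\mathcal P$ are inseparable.

Let $s\in M'$ code the strings $t_n$ and labels $i_n$ of $c=\bigcup_kp_k$, marking the undefined $t_n$. The labels other than $*$ read by $r$ are exactly $z(0),z(1),\ldots$. So $z\le_T r\oplus s$. ∎

### The construction

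Assume CH. Apply Lemma 3.2 to the given model to obtain $M_*$ and $z$, and enumerate $2^\omega$ as $\langle r_\xi:\xi<\omega_1\rangle$.

We build a tree of countable ω-models $M_\sigma$, for $\sigma\in2^{<\omega_1}$, with $M_\varnothing=M_*$. Along each branch the models form a continuous elementary chain. For $\rho\subseteq\sigma$, a *trace of $M_\sigma$ on $M_\rho$* is a set $D\cap M_\rho$ with $D$ definable in $M_\sigma$. We require:

1. Some countable set of $M_{\sigma^\frown i}$ contains every element of $M_\sigma$.
2. If $\sigma$ has length $\xi$ and $r_\xi\notin M_\sigma$, then $z\le_T r_\xi\oplus s$ for some real $s\in M_{\sigma^\frown i}$.
3. If $\rho^\frown0\subseteq\sigma$ and $\rho^\frown1\subseteq\tau$, every common trace of $M_\sigma$ and $M_\tau$ on $M_\rho$ is definable in $M_\rho$.

By CH, we can list $2^{<\omega_1}$ in order type $\omega_1$ with each sequence following its proper initial segments. Construct the models in this order, taking unions at nodes of limit length.

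At the node $\sigma^\frown i$, consider the pairs $(b,M_\rho\setminus b)$, where $\rho\subseteq\sigma$ and $b$ is a trace on $M_\rho$ of an already constructed $M_\tau$ with $\tau\supseteq\rho$. There are countably many. Let $\mathcal P$ consist of those that are inseparable in $M_\sigma$. Apply Lemma 3.3 if requirement 2 calls for it, and then Lemma 3.1, preserving $\mathcal P$ both times.

Suppose requirement 3 fails for a set $b$. Shorten $\sigma$ and $\tau$ to the first nodes on their respective sides at which $b$ is a trace. By continuity, both have successor length. Say $\sigma=\sigma'^\frown i$ was treated later. Then $(b,M_\rho\setminus b)$ was inseparable in $M_{\sigma'}$ and was preserved in $M_\sigma$, a contradiction.

We may take the universe of $M_\sigma$ to be the ordinal $\omega\cdot(1+\operatorname{length}\sigma)$. For $\rho\in2^\xi$ and $b\subseteq\xi$, set $F(\rho,b)=1$ if $b$ is a trace on $M_\rho$ of some $M_\tau$ with $\tau\supseteq\rho^\frown0$. Otherwise set $F(\rho,b)=0$.

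CH implies the weak diamond principle [DS]. It provides $g\in2^{\omega_1}$ such that, for all $f\in2^{\omega_1}$ and $Y\subseteq\omega_1$, the set
$$\{\xi:F(f{\restriction}\xi,Y\cap\xi)=g(\xi)\}$$
is stationary. Put $M=\bigcup_{\xi<\omega_1}M_{g\restriction\xi}$. This is an ω-standard elementary extension of $M_*$ of size $\aleph_1$.

**Claim.** *Let $Y\subseteq M$. If $Y\cap\operatorname{ext}_M(a)$ is coded for every $a$ countable in $M$, then $Y$ is definable in $M$.*

Choose $\xi$ such that, with $\rho=g{\restriction}\xi$ and $b=Y\cap\xi$, the universe of $M_\rho$ is $\xi$ and
$$(M_\rho,b)\prec(M,Y),\qquad F(\rho,b)=g(\xi).$$
By requirement 1 and the hypothesis, $b$ is a trace of $M_{g\restriction\eta}$ on $M_\rho$ for some $\eta>\xi$. If $g(\xi)=0$, this gives $F(\rho,b)=1$, a contradiction. So $g(\xi)=F(\rho,b)=1$, and $b$ is a trace from both sides of $\rho$. By requirement 3 it is definable in $M_\rho$. By elementarity, the same formula defines $Y$ in $M$. This proves the claim.

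Now let $N\models\mathrm{ZF}$ end extend $M$. If $N$ had a real outside $M$, requirement 2 would give $z\in N$, contrary to Lemma 3.2. Hence $N$ adds no subset to any countable set of $M$. The claim therefore applies to $D\cap M$ for every class $D$ definable in $N$. By Fact 2.1, $N=M$. This proves Theorem A. ∎

## 4. Proof of Theorem B

Fix $\delta$ as in the theorem, and note that $|V_\delta|=\delta$. Let $M$ be an elementary end extension of $V_\delta$. We call its ordinals outside $\delta$ *nonstandard*, and call $X\in M$ *small* if $|X|^M<\delta$.

A small set $X$ is in bijection, in $M$, with an ordinal whose true power set lies in $V_\delta$. Hence every subset of $\operatorname{ext}_M(X)$ is coded. Also, $X$ gains no members in elementary extensions of $M$ that end extend $V_\delta$.

Call $M$ *good* if it is an elementary end extension of $V_\delta$, possibly $V_\delta$ itself, and is the union of the extensions of countably many small sets. The model $V_\delta$ is good. Good models have size $\delta$, and their ordinals have cofinality ω. The union of a countable elementary chain of good models is good.

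### The initial model

We need the following form of the Keisler–Morley theorem.

**Lemma 4.1.** *Every good $M$ has a good proper elementary end extension whose new ordinals have a strictly decreasing coinitial ω-sequence.*

*Proof.* Fix $\alpha_0<\alpha_1<\cdots$ cofinal in $\mathrm{Ord}^M$. A *condition* is a formula $\theta(\bar v)$ with parameters in $M$ and a distinguished variable $y$ among $\bar v$, such that in $M$ it has solutions with $y$ an arbitrarily large ordinal. Start with "$y$ is an ordinal". A condition can be strengthened in three ways.

**(a)** Given $n$ and a parameter-free formula $\varphi(\bar u,\bar v)$, require that
$$\{\bar u\in V_{\alpha_n}:\varphi(\bar u,\bar v)\}$$
equal a specified element of $M$. There are only set many possible values. By Replacement, one of them occurs with $y$ unbounded.

**(b)** Given $n$ and a parameter-free formula $\varphi(w,u,\bar v)$, add a variable $f$. Require that $f$ be a function on $V_{\alpha_n}$ with $\varphi(f(u),u,\bar v)$ whenever $\exists w\,\varphi(w,u,\bar v)$. Such functions exist by Collection and Choice.

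**(c)** Given a variable $f$ introduced by (b), add a new distinguished variable $y'$. For a suitable $\beta\in\mathrm{Ord}^M$, require that $\beta<y'<y$ and that $f$ have no value in the interval $[\beta,y']$.

To see that a suitable $\beta$ exists, argue in $M$. Otherwise, for every $\beta$ there is $\beta'>\beta$ such that, in every solution with $y>\beta'$, the function $f$ has a value in $[\beta,\beta']$. Choose $|\operatorname{dom}f|^+$ pairwise disjoint intervals of this kind. In a solution with $y$ above all of them, $f$ has a value in each, which is impossible.

In ω steps, perform all instances of (a)–(c) for all variables that appear. Realize the resulting formulas in an elementary extension $M^*$ of $M$. Let $M'$ consist of the values $f(a)$, where $f$ comes from (b) and $a\in M$ is in its domain. By (b) and the Tarski–Vaught test, $M\prec M'\preceq M^*$, and $M'$ contains the values of all the variables.

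Suppose $f(a)\in b\in M$, and choose $n$ with $a,b\in V_{\alpha_n}$. By (a), $f\cap(V_{\alpha_n}\times V_{\alpha_n})$ is an element of $M$, so $f(a)\in M$. Thus $M'$ end extends $M$.

Each distinguished variable remains unbounded in all later conditions. Applying (a) to the formula $u\in y$ therefore makes its value a new ordinal. These values decrease, and by (c) they are coinitial in the new ordinals.

Finally, if the small sets $X_k$ cover $M$, then the countably many small sets $f[X_k]$ cover $M'$. ∎

**Lemma 4.2.** *There is a good model $M_0$ with:*

1. *a sequence $\kappa_0>\kappa_1>\cdots$ of its strongly compact cardinals that is coinitial in its nonstandard ordinals;*
2. *an element $c$ such that the set $D$ of ordinals definable in $M_0$ from $c$ alone is bounded but not coded.*

*Proof.* Apply Lemma 4.1 to $V_\delta$ to obtain $K$. Let $\eta$ be a nonstandard ordinal of $K$. The supremum of the strongly compact cardinals below $\eta$ is nonstandard, and $K$ has no least nonstandard ordinal. So some strongly compact cardinal below $\eta$ is nonstandard. This gives a sequence as in item 1 for $K$.

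Put $c=\kappa_0$, and let $D$ be the countable set of ordinals definable in $K$ from $c$. By reflection, for each $n$ the ordinals $\alpha\in D$ with $V_\alpha^K\prec_{\Sigma_n}K$ are cofinal in $D$. Hence
$$K'=\bigcup_{\alpha\in D}V_\alpha^K\preceq K.$$
The model $K'$ is good: intersect the small sets covering $K$ with the sets $V_\alpha^K$ for $\alpha\in D$.

Apply Lemma 4.1 to $K'$ to obtain $M_0$. Item 1 persists. By elementarity, $D$ is still the set of ordinals definable from $c$. It is cofinal in $\mathrm{Ord}^{K'}$, so in $M_0$ it is bounded but has no supremum. ∎

### The chain

Call an elementary extension $K\prec K'$ *close* if, for all $a\in K$ and $b\in K'$, the set
$$\{x\in\operatorname{ext}_K(a):K'\models x\in b\}$$
is coded in $K$. Elementary end extensions are close. So are ultrapowers formed inside $K$, by Separation. A composition of close extensions is close.

Partition $\omega_1$ into stationary sets $S_n$, for $n<\omega$. Starting from $M_0$, we build a continuous elementary chain $\langle M_\xi:\xi<\omega_1\rangle$ of good models.

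Suppose $\xi\in S_n$. Take a good proper elementary end extension $K$ of $M_\xi$ and a new ordinal $\eta\in K$. In $K$, choose a fine $\kappa_n$-complete ultrafilter on
$$\{x\subseteq V_\eta:|x|<\kappa_n\}.$$
Let $M_{\xi+1}$ be the internal ultrapower, regarded as an elementary extension of $K$. Let $X_\xi$ be the element represented by the identity function. By fineness and Łoś's theorem,
$$M_\xi\subseteq\operatorname{ext}_{M_{\xi+1}}(X_\xi),\qquad M_{\xi+1}\models|X_\xi|<\kappa_n.\tag{3}$$

Since $\kappa_n$ is nonstandard, $\kappa_n$-completeness ensures that $M_{\xi+1}$ end extends $V_\delta$. If the small sets $Z_k$ cover $K$, then the small sets
$$\{f(X_\xi):f\in Z_k\text{ is a function defined at }X_\xi\}$$
cover $M_{\xi+1}$. Thus $M_{\xi+1}$ is good.

Put $M=\bigcup_{\xi<\omega_1}M_\xi$. This is an elementary end extension of $V_\delta$ of size $\delta$, and $\mathrm{Ord}^M$ has cofinality $\omega_1$. By induction, every extension $M_\xi\prec M_\eta$ in the chain is close. Hence each $M_\xi\prec M$ is close.

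The $\kappa_n$ remain coinitial in the nonstandard ordinals of $M$. Indeed, let $\eta\in M$ be nonstandard. By closeness, $\{\alpha\in\operatorname{ext}_{M_0}(\kappa_0):\alpha<\eta\}$ is coded by an ordinal of $M_0$. That ordinal is nonstandard, so some $\kappa_n$ belongs to it.

The next lemma uses the pressing-down argument familiar from rather classless models of arithmetic [KS].

**Lemma 4.3.** *Let $Y\subseteq M$ be bounded. Suppose that for stationarily many $\xi$ there is $b\in M$ with $Y\cap M_\xi=\operatorname{ext}_M(b)\cap M_\xi$. Then $Y$ is coded in $M$.*

*Proof.* Consider the limit ordinals $\xi$ in the given stationary set for which $M_\xi$ contains a bound for $Y$. By closeness, $Y\cap M_\xi$ is coded in $M_\xi$ by some $b_\xi$.

By Fodor's lemma, there are $\eta<\omega_1$ and a stationary set of such $\xi>\eta$ with $b_\xi\in M_\eta$. In $M_\eta$, all these $b_\xi$ have extension $Y\cap M_\eta$, so they are equal. Their common value codes $Y$ in $M$. ∎

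**Lemma 4.4.** *Every bounded initial segment $I$ of $\mathrm{Ord}^M$ of uncountable cofinality is coded in $M$.*

*Proof.* Suppose some $I\cap M_\xi$ is cofinal in $I$. Since $M_\xi$ is good, $I\cap\operatorname{ext}_M(X)$ is cofinal in $I$ for some small $X$. This set is coded, and the union of its code codes $I$.

Otherwise, for every $\xi$ choose $b\in I$ above $I\cap M_\xi$. Then $I\cap M_\xi=\operatorname{ext}_M(b)\cap M_\xi$, and Lemma 4.3 applies. ∎

### The model is a dead end

Suppose $N\models\mathrm{ZF}$ is a proper end extension of $M$.

**Step 1: $N$ adds no subset to any ordinal of $M$.**

Suppose it adds a subset to $\lambda$. The sequence $\langle\mathcal P(\mu)^M:\mu\le\lambda\rangle$ belongs to $N$. So $N$ can find the least $\mu\le\lambda$ that has a new subset $y$.

Since $V_\delta\subseteq M$, the ordinal $\mu$ is nonstandard. Choose $n$ with $\kappa_n<\mu$. Then $N$ adds no subset to $\kappa_n$. By (3), for every $\xi\in S_n$ the set $y\cap X_\xi$ belongs to $M$ and has the same members from $M_\xi$ as $y$. Lemma 4.3 shows that $\operatorname{ext}_N(y)$ is coded in $M$. By Extensionality $y\in M$, a contradiction.

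In particular, $N$ is a rank extension of $M$.

**Step 2: $M\preceq V_\gamma^N$ for some $\gamma\in\mathrm{Ord}^N$.**

We adapt the Skolem hull argument of [Kau] and [E2, Theorem 4.4]. If $N$ has a least new ordinal $\gamma$, then $M=V_\gamma^N$. Assume it has none.

Fix a new ordinal $\lambda$ and put $\beta=\lambda+\omega$. For $\alpha\in\mathrm{Ord}^M$, let $O_\alpha\in N$ be the set of ordinals definable in $V_\beta^N$ from $\lambda$ and elements of $V_\alpha$. In $N$, this set is a surjective image of a cardinal $\nu$ of $M$. Since $N$ adds no subset to $\nu\times\nu$, the order type $\tau$ of $O_\alpha$ belongs to $M$. Let $h:\tau\to O_\alpha$ be its increasing enumeration.

The members of $O_\alpha$ that lie in $M$ are bounded in $M$. Otherwise $\{i<\tau:h(i)\in M\}$ would be a bounded initial segment of cofinality $\omega_1$. By Lemma 4.4 it would be coded by some $\iota\in M$, and $\sup h[\iota]$ would be the least new ordinal.

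Hence $O_\alpha$ has a least new element $\gamma_\alpha$. These ordinals are nonincreasing in $\alpha$, and we claim they are eventually constant. If not, choose $\alpha_0<\alpha_1<\cdots$ with $\gamma_{\alpha_k}$ strictly decreasing. Take $\alpha\in M$ above all the $\alpha_k$, and $\rho\in M$ above all old members of $O_\alpha$. The function
$$\alpha'\longmapsto\min(O_{\alpha'}\setminus\rho)\qquad(\alpha'<\alpha)$$
belongs to $N$ and is nonincreasing, so its range is finite in $N$. But the range contains every $\gamma_{\alpha_k}$, and $N$ is an ω-model. This proves the claim.

Let $\gamma$ be the eventual value. Suppose $V_\gamma^N\models\exists y\,\varphi(y,\bar m)$ with $\bar m\in M$. The least rank of a witness is below $\gamma$ and is definable in $V_\beta^N$ from $\gamma$ and $\bar m$. It therefore belongs to some $O_\alpha$, and so to $M$ by the choice of $\gamma$. Thus there is a witness in $M$. The Tarski–Vaught test gives $M\preceq V_\gamma^N$.

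**Step 3: the contradiction.**

We now have $M_0\prec M\preceq V_\gamma^N$. So the set $D$ of Lemma 4.2 is the set of ordinals definable from $c$ in $V_\gamma^N$. Since $N$ is an ω-model, $D$ is coded in $N$. As $D$ is bounded in $M_0$, Step 1 shows that it is coded in $M$, and closeness shows that it is coded in $M_0$. This contradicts Lemma 4.2 and proves Theorem B. ∎

## 5. Proof of Theorem C

We use two published results.

**Fact 5.1** (Brodsky–Rinot [BR], using [BR′]). *If $\mu$ is tame, there are a $\mu^+$-Souslin tree $T$ and functions $f_\alpha:\mu\to T_\alpha$, for $\alpha<\mu^+$, such that whenever $\alpha<\beta$,*
$$f_\alpha(i)<_T f_\beta(i)\quad\text{for all but finitely many }i<\mu.$$

**Fact 5.2** (Todorčević [T]). *PFA implies the P-ideal dichotomy. That is, if $\mathcal I$ is a P-ideal of countable subsets of a set $C$ containing all finite subsets, then one of the following holds:*

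* *some uncountable subset of $C$ has all its countable subsets in $\mathcal I$;*
* *$C$ is a countable union of sets with no infinite subset in $\mathcal I$.*

Let $M$ be an ω-model of ZFC in which $\mu$ is tame. Choose $T$ and $\langle f_\alpha\rangle$ in $M$ as in Fact 5.1.

Suppose that in $V$ there is a chain in $T$ meeting cofinally many levels. Its downward closure $G$ is $M$-generic, since every maximal antichain of $T$ in $M$ is bounded in height. Also $G$ is not coded in $M$, where $T$ has no cofinal branch. Hence $M[G]$ is a proper end extension satisfying ZFC. As usual for ill-founded models, $M[G]$ is the quotient of the names by $G$, and genericity ensures that check names acquire no new members.

It therefore suffices to find such a chain. Let $\theta$ be the true cofinality of $(\mu^+)^M$, and fix a cofinal subset $C$ of order type $\theta$.

**Lemma 5.3.** *If $\theta<|\operatorname{ext}_M(\mu)|$, such a chain exists.*

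*Proof.* Since $M$ is an ω-model, each pair $\alpha<\beta$ from $C$ has a truly finite set of exceptional indices. There are at most $\theta$ exceptional indices in all. For any other $i$, the set $\{f_\alpha(i):\alpha\in C\}$ is a chain. ∎

**Lemma 5.4.** *If PFA holds and $\theta\ge\omega_2$, such a chain exists.*

*Proof.* This is the standard application of the P-ideal dichotomy to a subadditive coloring; compare [T]. For $\alpha<\beta$ in $C$, let $d(\alpha,\beta)$ be the least $n$ such that $f_\alpha(i)<_T f_\beta(i)$ whenever $n\le i<\omega$. For $\alpha<\beta<\gamma$ we have
$$d(\alpha,\gamma)\le\max\{d(\alpha,\beta),d(\beta,\gamma)\},\qquad d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\}.$$

Let $\mathcal I$ consist of the countable $A\subseteq C$ on which $d(\cdot,\beta)$ is finite-to-one, where $\beta\in C$ lies above $A$. By the inequalities, the choice of $\beta$ is irrelevant. This is a P-ideal. Given $A_k\in\mathcal I$ and $\beta$ above them all, the set
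$$\bigcup_k\{\alpha\in A_k:d(\alpha,\beta)\ge k\}$$
belongs to $\mathcal I$ and almost contains each $A_k$.

The first alternative of Fact 5.2 fails. Any subset of $C$ of size $\aleph_1$ is bounded by some $\beta\in C$, and $d(\cdot,\beta)$ is constant on an infinite part of it.

So some cofinal $Z\subseteq C$ has no infinite subset in $\mathcal I$. For each $\beta\in C$, the function $d(\cdot,\beta)$ is then bounded on $\{\alpha\in Z:\alpha<\beta\}$. A single bound $n$ works for cofinally many $\beta$. Any two elements of $\{f_\alpha(n):\alpha\in Z\}$ lie below a common $f_\beta(n)$, so this set is the required chain. ∎

*Proof of Theorem C(1).* If $M$ has at most $\aleph_1$ reals, it has at most $\aleph_1$ dense subsets of Cohen forcing, and PFA provides a generic filter. Otherwise, let $\mu$ be tame in $M$ and above its continuum. Then $|\operatorname{ext}_M(\mu)|\ge\aleph_2$. Lemma 5.3 applies if $\theta\le\omega_1$, and Lemma 5.4 applies otherwise.

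If there is no inner model with a measurable cardinal, every singular strong limit cardinal is tame. This follows from the Dodd–Jensen covering theorem [DJ] and the square principle in the core model [W]. Applying this inside $M$ gives the last assertion. ∎

*Proof of Theorem C(2).* By [KM], $V_\delta$ itself is not a dead end. Let $M$ be a proper elementary end extension of $V_\delta$ of size $\delta$. By elementarity, $M$ has a tame cardinal $\mu$ above all ordinals of $V_\delta$. The corresponding $\theta$ is regular and at most $\delta$. Since $\delta$ is singular,
$$\theta<\delta\le|\operatorname{ext}_M(\mu)|,$$
and Lemma 5.3 applies. ∎

## 6. What remains open

We have not decided whether ZFC + "ZF has an ω-model" by itself proves that there is an ω-standard dead end. A universe in which this fails must violate CH and have no inaccessible limit of strongly compact cardinals. On the other hand, by Theorem C, any such proof that produces models of ZFC must, under PFA, produce models having inner models with measurable cardinals.
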